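\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title{Bounded Speedups of Substitutions: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Alvin, Ash, and Ormes that the
class of primitive substitution systems is closed under minimal bounded
speedups. The pigeonhole principle provides two Kakutani-Rokhlin partitions for
the speedup whose columns are visited in the same order by one orbit, and the
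new substitution is read directly from this pair. The argument needs no
recognizability theorem, no Bratteli diagrams, and no classification of
self-induced systems.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{speedup} of a minimal Cantor system $(X,T)$ is a homeomorphism
$S(x)=T^{p(x)}(x)$ whose \emph{jump function} $p$ takes positive integer values.
Arbitrary speedups retain little of the original dynamics, as shown by Arnoux,
Ornstein, and Weiss in the measurable category \cite{AOW} and by Ash in the
topological one \cite{Ash}. A bound on $p$ changes the picture. In \cite{AAO},
Alvin, Ash, and Ormes proved that if $(X,T)$ comes from a primitive substitution,
then up to conjugacy so does each of its minimal bounded speedups. Our purpose
is to prove this result (Theorem~\ref{main}) from first principles.

The proof in \cite{AAO} starts from a proper substitution, which is no
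restriction by a theorem of Durand, Host, and Skau \cite{DHS}, and obtains towers
from Moss\'e's recognizability theorem \cite{Mosse}. It counts and labels the
$S$-orbits in a $T$-orbit, attaches a permutation of the labels to each column,
and finds a recursion for these permutations. From this it builds a conjugacy
between $S$ and one of its induced maps. The substitution is then supplied by the
theorem of Durand, Ormes, and Petite on expansive self-induced systems
\cite{DOP}. Later, Ash, Dykstra, and LeMasurier obtained an explicit substitution
by constructing a Bratteli diagram for the speedup \cite{ADL}. (We know that work
only in summary, and compare details only with \cite{AAO}.)

Here we keep track of just one thing, the order in which a single orbit visits
the columns of a partition. The order for $S$ is determined by the order for $T$
and a table of bounded size. So if infinitely many partitions give the same order
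for $T$, then infinitely many give the same order for $S$, and two of them suffice
to write down a substitution. The partitions need not be nested or related by any
recursion. This lets us build them from return words, and none of the three
theorems just mentioned is required.

Several ideas are borrowed. Recording where an $S$-orbit enters and leaves a
column, and using the finiteness of this record, comes from \cite{AAO}. Dekking
used a similar finiteness for automata acting on substitution sequences
\cite{Dekking}, and Bruin uses entry positions in return words to show that
speedups preserve linear recurrence \cite{Bruin}. Propositions~\ref{subtosteady}
and~\ref{steadytosub} are adapted from the two directions of Durand's
characterization of primitive substitutive sequences \cite{Durand}, including his
device of cutting a word into pieces, and their use to obtain a proper
substitution is in the spirit of \cite{DHS}. The spacing estimate in
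Proposition~\ref{subtosteady} is a form of Moss\'e's bound on powers of words
\cite{Mosse}. All of this is proved below. Our contribution is the reduction of
the theorem to Proposition~\ref{inherit}, and the short complete argument that
results.

In Section~2 we define steady sequences of partitions and show that they pass to
minimal bounded speedups. In Section~3 we show that, among expansive minimal
Cantor systems, such a sequence exists exactly for the primitive substitution
systems, and we deduce the theorem.

\section{Bounded Speedups and Kakutani-Rokhlin Partitions}

\subsection{The jump function}

A \emph{minimal Cantor system} is a homeomorphism of a Cantor space with every
orbit dense. By compactness, its orbits visit each nonempty open set with
uniformly bounded gaps.

Let $(X,T)$ be such a system and let $S(x)=T^{p(x)}(x)$ be a \emph{bounded
speedup}, so that $S$ is a homeomorphism and $p:X\to\{1,\dots,M\}$ for some $M$.
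The closed sets $\{x:Sx=T^ix\}$, $1\le i\le M$, cover $X$, and they are disjoint
because $T$ has no periodic points. Hence $p$ is continuous.

\subsection{Steady sequences}

A \emph{Kakutani-Rokhlin partition}, or KR-partition, for $T$ is a finite
partition of $X$ into nonempty clopen sets, called \emph{floors}, of the form
$$\cP=\{T^iA_a : a\in I,\ 0\le i<h_a\}.$$
The floors with index $a$ make up \emph{column} $a$, of \emph{height} $h_a$, and
$T^iA_a$ is at \emph{level} $i$. The \emph{base} is $\bigcup_a A_a$. Each orbit
splits into consecutive \emph{passages} $x,Tx,\dots,T^{h_a-1}x$ with $x\in A_a$.
The \emph{route} of a point $z$ in the base is the sequence $a_0a_1a_2\cdots$ of
columns through which its forward orbit passes. By minimality every column
appears in the route.

\begin{definition}\label{steady}
An infinite sequence of KR-partitions $\cP(k)$ is \emph{steady} if
\begin{enumerate}
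\item the least height of a column of $\cP(k)$ tends to infinity,
\item the largest diameter of a floor of $\cP(k)$ tends to zero,
\item some point $z$ lies in every base and, for a suitable naming of the
columns, has the same route in every $\cP(k)$.
\end{enumerate}
\end{definition}

By (2), any given clopen partition is refined by $\cP(k)$ for all large $k$.

\subsection{Speedups inherit steady sequences}

\begin{proposition}\label{inherit}
If a minimal Cantor system $(X,T)$ has a steady sequence, then so does every
minimal bounded speedup $(X,S)$.
\end{proposition}

\begin{proof}
Discarding finitely many partitions, we may assume that $p$ is constant on all
floors and that all heights are at least $M$. Let $\cP=\{T^iA_a\}$ be one of the
partitions. Call $x$ an \emph{entry point} if $S^{-1}x$ lies in an earlier passage
than $x$. Entry points lie at levels $q<M$, and those at level $q$ of column $a$
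form the clopen set
$$E_{a,q}=\{x\in T^qA_a : p(S^{-1}x)>q\}.$$
Since $p$ is constant on floors, all points of $E_{a,q}$ climb their passage under
$S$ through the same levels, say $g(a,q)$ of them. They then land at entry points
of the next passage, at a common level $f(a,q)<M$. (Put $f(a,q)=0$ if $E_{a,q}$ is
empty.)

Following $S$ backward to the most recent entry point writes each point of $X$
uniquely as $S^tx$ with $x\in E_{a,q}$ and $0\le t<g(a,q)$. Thus
$$\cQ=\{S^tE_{a,q} : E_{a,q}\ne\emptyset,\ 0\le t<g(a,q)\}$$
is a KR-partition for $S$. Its heights satisfy $g(a,q)\ge h_a/M-1$ and it refines
$\cP$, so the partitions obtained in this way satisfy (1) and (2).

The point $z$ is at level $0$, so it is an entry point. If $a_0a_1\cdots$ is its
route in $\cP$, then its route in $\cQ$ is $(a_0,q_0)(a_1,q_1)\cdots$, where
$$q_0=0,\qquad q_{j+1}=f(a_j,q_j).$$
The sequence $(a_j)$ and its alphabet $I$ do not depend on $\cP$, and there are
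only finitely many maps $f:I\times\{0,\dots,M-1\}\to\{0,\dots,M-1\}$. Infinitely
many $\cP$ therefore give the same $f$, and the corresponding $\cQ$ satisfy (3).
\end{proof}

\begin{example}
We illustrate the construction with a speedup from \cite{AAO}. Take the
substitution $0\mapsto0011$, $1\mapsto001011$, and the partition with one column
for each of these two words. The jumps along the columns are $2,2,2,2$ and
$3,1,2,2,2,2$. The four columns $(0,0),(0,1),(1,0),(1,1)$ of $\cQ$ occupy the
levels $\{0,2\}$, $\{1,3\}$, $\{0,3,5\}$, $\{1,2,4\}$, and the corresponding values
of $f$ are $0,1,1,0$.
\end{example}

\begin{remark}
For an odometer $x\mapsto x+1$ on $\varprojlim\Z/m_k\Z$, the argument of
\cite{AAO} is already brief. For large $k$ the function $p$ is constant on residue
classes modulo $m_k$, so a minimal $S$ permutes these classes in one cycle. Define
$j_k(x)\in\Z/m_k\Z$ by $x\equiv S^{j_k(x)}(0) \pmod{m_k}$. Then
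$x\mapsto(j_k(x))_k$ conjugates $S$ to the original odometer.
\end{remark}

\section{Substitution Subshifts}

\subsection{Background on subshifts and substitutions}

A \emph{subshift} is a closed shift-invariant set $X\subset\cA^{\Z}$, with $\cA$
finite, together with the shift $T$. We write $x[i,j]$ and $x[i,j)$ for subwords
of $x$, and call the subwords of points of $X$ the \emph{words of} $X$.

Given a homeomorphism $S$ and a clopen partition $\cW$, the \emph{$\cW$-name} of
$x$ lists the cells containing $S^nx$, $n\in\Z$. If names determine points, then
$\cW$ is a \emph{generator}, and passing to names is a conjugacy onto a subshift.
A Cantor system is \emph{expansive} when it has a generator.

\begin{lemma}\label{exp}
Let $S$ be a bounded speedup of an infinite minimal subshift. For large $m$, the
partition $\cW$ according to the word $x[-m,m]$ is a generator for $S$.
\end{lemma}

\begin{proof}
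Take $m\ge M$ so large that $x[-m,m]$ determines $p(x)$. The $\cW$-name of $x$
gives every jump $p(S^nx)$, and hence the position in $x$ of every window
$(S^nx)[-m,m]$. These windows cover $\Z$.
\end{proof}

A \emph{substitution} $\theta$ sends each letter of $\cA$ to a nonempty word over
$\cA$, and acts on words and sequences by concatenation. The subshift $X^\theta$
consists of the sequences each of whose subwords occurs in some $\theta^k(a)$. We
call $\theta$ \emph{primitive} if for some $k$ every $\theta^k(a)$ contains every
letter, \emph{proper} if for some $k$ the words $\theta^k(a)$ share a first letter
$\ell$ and share a last letter $r$, and \emph{aperiodic} if $X^\theta$ has no
periodic points. (In \cite{AAO} the exponent in the definition of primitivity may
depend on the two letters. For the proper substitutions treated there this is
equivalent, since $\theta^n(a)$ begins with $\theta^j(\ell)$ whenever $n\ge k+j$.)

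We use the following textbook facts \cite[Chapter 5]{Queffelec}. If $\theta$ is
primitive and $X^\theta$ is nonempty, then $X^\theta$ is minimal, its words are
exactly the subwords of the $\theta^k(a)$, and it is unchanged when $\theta$ is
replaced by a power. It is a minimal Cantor system precisely when it is infinite.

\subsection{From a substitution to a steady sequence}

\begin{proposition}\label{subtosteady}
If $\theta$ is primitive and $X=X^\theta$ is infinite, then $(X,T)$ has a steady
sequence in which the diameters of the bases tend to zero.
\end{proposition}

\begin{proof}
Send each two-letter word $bc$ of $X$ to the last letter of $\theta(b)$ followed
by the first letter of $\theta(c)$. This self-map of a finite set has a periodic
point $bc$. Replace $\theta$ by a power such that $bc$ is fixed and every
$\theta(a)$ contains every two-letter word of $X$. The words
$\theta^k(b).\theta^k(c)$ then converge to a point $z\in X$ with $\theta(z)=z$.

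Put $L=\max_a|\theta(a)|$ and $n_k=\min_a|\theta^k(a)|$ for $k\ge1$, so that
$n_k\to\infty$. The $\theta^k$-image of any letter contains the
$\theta^{k-1}$-image of every letter. Hence, for all $a$,
\begin{equation}\label{length}
|\theta^{k+2}(a)|\le L^3|\theta^{k-1}(a)|\le L^3n_k.
\end{equation}

\emph{The partitions.} Fix $k$. Call $i$ a \emph{cut} of $x\in X$ if an occurrence
of $\theta^{k+1}(b)$ in $x$ ends at $i-1$ and an occurrence of $\theta^{k+1}(c)$
begins at $i$. Thus $0$ is a cut of $z$, and by minimality cuts occur with
uniformly bounded gaps. The words $x[i,j)$ between consecutive cuts are the
\emph{return words}. For each return word $u$, let $A_u$ be the set of $x$ such
that $0$ and $|u|$ are consecutive cuts and $x[0,|u|)=u$. The sets $T^iA_u$,
$0\le i<|u|$, form a KR-partition $\cP(k)$ with $z$ in its base. Every point of
$A_u$ reads $\theta^{k+1}(b).u\,\theta^{k+1}(c)$ around the origin. So two points
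in the same floor, or two points in the base, agree on $[-n_k,n_k)$. This proves
(2) and the assertion about bases.

\emph{The heights.} Suppose two cuts are at distance $0<d<n_k$. Then any two
letters at distance $d$ in $\theta^{k+1}(c)$ are equal. Each word of $X$ of length
$d+1$ occurs in $z=\theta^k(z)$, hence in the $\theta^k$-image of a two-letter word
of $X$, hence in $\theta^{k+1}(c)$. So every point of $X$ has period $d$, which is
impossible as $X$ is infinite. Cuts are therefore at least $n_k$ apart, and (1)
holds.

\emph{The routes.} Divide $z$ into the blocks $\theta^{k+2}(z_j)$, $j\in\Z$. By
\eqref{length} and the spacing of cuts, at most $L^3$ return words begin in any
one block. Each block contains a whole copy of $\theta^{k+1}(bc)$. So the cuts in
block $j$, and the first cut after it, can be read from
$\theta^{k+2}(z_{j-1}z_jz_{j+1})$. The list of return words beginning in block $j$
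is thus a function $\rho_k(z_{j-1}z_jz_{j+1})$, and the route of $z$ is
$$\rho_k(z_{-1}z_0z_1)\,\rho_k(z_0z_1z_2)\,\rho_k(z_1z_2z_3)\cdots.$$
In particular there are at most $K=L^3|\cA|^3$ columns. Name them by integers in
$\{1,\dots,K\}$. Now $\rho_k$ maps the three-letter words of $X$ to words of
length at most $L^3$ over $\{1,\dots,K\}$. There are finitely many such maps, so
infinitely many $k$ share one of them. Along these $k$, (3) holds.
\end{proof}

\subsection{From a steady sequence to a substitution}

\begin{proposition}\label{steadytosub}
An expansive minimal Cantor system $(X,S)$ with a steady sequence is conjugate to
the subshift of a primitive aperiodic substitution $\sigma$. If the diameters of
the bases tend to zero, then $\sigma$ can be chosen proper.
\end{proposition}

\begin{proof}
Choose a member $\cQ$ of the sequence that refines a generator. Passing to
$\cQ$-names conjugates $(X,S)$ to an infinite minimal subshift $Y$ whose letters
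are the floors of $\cQ$. Let $y=y_0y_1\cdots$ be the forward half of the name of
the point $z$ in Definition~\ref{steady}. By minimality the subwords of $y$ are
exactly the words of $Y$, and for some $R$ every word of $Y$ of length $R$
contains every two-letter word of $Y$.

Choose a later member $\cQ'$ that refines $\cQ$ and whose heights are all at least
$2R$ times the greatest height in $\cQ$. Let $u_a$ be the word listing the floors
of column $a$ of $\cQ$ from bottom to top. Let $v_a$ be the word listing the
floors of $\cQ$ that contain the successive floors of column $a$ of $\cQ'$. Since
$z$ has the same route $a_0a_1\cdots$ in both partitions,
\begin{equation}\label{twice}
y=u_{a_0}u_{a_1}u_{a_2}\cdots=v_{a_0}v_{a_1}v_{a_2}\cdots.
\end{equation}
Split each $v_a$ into $|u_a|$ consecutive pieces of length at least $R$, and let
$\sigma$ send the $i$th letter of $u_a$ to the $i$th piece of $v_a$. This defines
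a substitution, because each floor of $\cQ$ occupies exactly one place in exactly
one $u_a$. Every piece contains every letter, so $\sigma$ is primitive.

By construction $\sigma(u_a)=v_a$, so \eqref{twice} gives $\sigma(y)=y$. Hence the
$\sigma^n$-image of every letter occurs in $y$, and the words $\sigma^n(y_0)$ are
arbitrarily long prefixes of $y$. Therefore $X^\sigma=Y$, which has no periodic
points.

Now suppose that the bases shrink to $z$. Let $\ell$ and $r$ be the floors of
$\cQ$ containing $z$ and $S^{-1}z$, so that $r\ell$ is a word of $Y$. Take $\cQ'$
so late that its base lies in $\ell\cap S(r)$. Then each $v_a$ begins with $\ell$
and ends with $r$. Form each piece of $v_a$ but the last by taking $R$ letters and
continuing to the middle of the next occurrence of $r\ell$. This uses at most $2R$
letters per piece, so at least $2R$ remain for the last one. All pieces now begin
with $\ell$ and end with $r$, and $\sigma$ is proper.
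\end{proof}

\subsection{Speedups of substitution systems}

\begin{theorem}[Alvin, Ash, and Ormes]\label{main}
Let $\theta$ be a primitive substitution with $X^\theta$ infinite, and let $S$ be
a minimal bounded speedup of $(X^\theta,T)$. Then $(X^\theta,S)$ is conjugate to
the subshift of a primitive, aperiodic, proper substitution.
\end{theorem}

\begin{proof}
By Propositions~\ref{subtosteady} and~\ref{inherit}, $(X^\theta,S)$ has a steady
sequence. It is expansive by Lemma~\ref{exp}, so by
Proposition~\ref{steadytosub} it is conjugate to $X^\sigma$ for a primitive
aperiodic $\sigma$. To make the substitution proper, apply
Proposition~\ref{subtosteady} to $\sigma$ and then use the second part of
Proposition~\ref{steadytosub}.
\end{proof}

It is also shown in \cite{AAO} that the new system differs from the old one. For
completeness we close with a condensed form of their word count. It uses the
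Morse-Hedlund fact \cite{MH} that the number $N(n)$ of words of length $n$ in an
infinite subshift is strictly increasing in $n$.

\begin{proposition}
In Theorem~\ref{main}, if $p\not\equiv1$ then $S$ is not conjugate to $T$.
\end{proposition}

\begin{proof}
Let $\cW$ be as in the proof of Lemma~\ref{exp}, and let $N_S(n)$ count the words
of length $n$ in the $\cW$-names for $S$. Suppose $\varphi$ is a homeomorphism with
$\varphi T=S\varphi$. For some $C$, the cell of $\cW$ containing $\varphi(x)$
depends only on $x[-C,C]$, so $N_S(n)\le N(n+2C)$.

On the other hand, symbols $0,\dots,n-1$ of the $\cW$-name of $x$ determine
$x[0,s)$, where $s=\sum_{j=0}^{n-1}p(S^jx)$. The $S$-orbits visit $\{p\ge2\}$ with
uniformly bounded gaps, so for large $n$ we have $s>n+2C$ for all $x$. Then
$N(n+2C+1)\le N_S(n)\le N(n+2C)$, a contradiction.
\end{proof}

\end{document}
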